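# A short proof of the Gao–Weissman formula for Whittaker dimensions in depth zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Weissman expressed the Whittaker dimension of a generic depth zero supercuspidal representation of an unramified Brylinski–Deligne cover as the index of a lattice. We give a short proof in the same generality. The main point is that the inducing representation is generated, under the parahoric subgroup alone, by one Whittaker vector. It is therefore a quotient of a finite Gelfand–Graev representation, and the formula counts its constituents.

## 1. The theorem

### Setting

Let $F$ be a nonarchimedean local field with integers $\mathcal O$, valuation $\operatorname{val}$, uniformizer $\varpi$, and residue field $\mathbb F_q$ of characteristic $p$. Let $\mathbf G$ be a connected reductive group over $\mathcal O$, with Borel subgroup $\mathbf T\mathbf U$. Put $G=\mathbf G(F)$ and $U=\mathbf U(F)$. Let $Y$ be the cocharacter lattice of $\mathbf T$, and let
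$$\Lambda=Y^{W\rtimes \mathrm{Fr}}$$
be the sublattice fixed by the Weyl group and Frobenius. It consists of the central cocharacters defined over $F$.

Fix a Brylinski–Deligne extension of $\mathbf G$ by $\mathbf K_2$ over $\mathcal O$. It has a quadratic form $Q:Y\to\mathbb Z$, and we put $B(y_1,y_2)=Q(y_1+y_2)-Q(y_1)-Q(y_2)$. Pushing out by the tame symbol
$$(a,b)=(-1)^{\operatorname{val}(a)\operatorname{val}(b)}\;\overline{b^{\operatorname{val}(a)}a^{-\operatorname{val}(b)}}$$
gives a central extension
$$1\to\mathbb F_q^\times\to G'\to G\to 1 .$$
For $H\subset G$, write $H'$ for its preimage. Fix a character $\epsilon'$ of $\mathbb F_q^\times$ of order $n$. A representation is *genuine* if $\mathbb F_q^\times$ acts by $\epsilon'$. Genuine representations of $G'$ are the same as those of the $n$-fold cover of $G$. All representations are smooth and complex.

For a vertex $x$ of the reduced building $\mathcal B$, let $N_x\subset G$ be its stabilizer, $G_x$ its parahoric subgroup, and $G_x^+$ the pro-unipotent radical.

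Since $p\nmid q-1$, every pro-$p$ subgroup of $G$ lifts uniquely to $G'$. So does $U$, which is an increasing union of pro-$p$ groups. By uniqueness, these lifts respect inclusion and conjugation. We use them to regard $U$ and $G_x^+$ as subgroups of $G'$.

The group $M'_x=G'_x/G_x^+$ is a finite reductive group. It is the group of $\mathbb F_q$-points of a central extension by $\mathbb G_m$ of the reductive quotient at $x$ [BD, Construction 12.11].

A *datum* $(x,\rho,\tau)$ consists of a vertex $x$, a genuine irreducible cuspidal representation $\rho$ of $M'_x$, and an irreducible representation $\tau$ of $N'_x$ whose restriction to $G'_x$ contains $\rho$. The representations
$$\pi_{x,\tau}=\operatorname{cind}_{N'_x}^{G'}\tau$$
are exactly the genuine irreducible depth zero supercuspidal representations [HW]. Let $N'_{x,\rho}\subset N'_x$ be the stabilizer of the isomorphism class of $\rho$, and put
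$$Y_{x,\rho}=\{y\in\Lambda:\text{ the lifts of }y(\varpi)\text{ lie in }N'_{x,\rho}\}.$$

Let $\psi$ be a generic character of $U$, of any conductor. Thus $\psi$ is nontrivial on each simple relative root group and trivial on the other positive root groups. Put $\operatorname{Wh}_\psi(\pi)=\operatorname{Hom}_U(\pi,\psi)$.

**Theorem** (Gao–Weissman [GW, Theorem 2.14]). *If $\operatorname{Wh}_\psi(\pi_{x,\tau})\neq0$, then $x$ is hyperspecial and*
$$\dim\operatorname{Wh}_\psi(\pi_{x,\tau})=[N'_x:N'_{x,\rho}]=[\Lambda:Y_{x,\rho}].$$

### Earlier work

Blondel [B] treated Kazhdan–Patterson covers of $\mathrm{GL}_r$. DeBacker and Reeder [DR, Lemma 6.1.2] gave the genericity criterion for unramified linear groups. The proof in [GW] builds on both, and it is the only proof I know in this generality.

Later work has a different scope. Zou [Z] uses simple types to find the Whittaker dimensions of all discrete series of tame Kazhdan–Patterson and Savin covers of $\mathrm{GL}_r$. Karasiewicz [K] reduces Whittaker functionals to a finite group for representations with pro-$p$ Iwahori fixed vectors. Le and Zhao [LZ] construct depth zero supercuspidal L-packets for tame covers; I have not been able to consult the full text of that preprint.

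### What is new

The formula is due to Gao and Weissman. The contribution here is a simpler proof, through the following additional statement:

> *If $\pi_{x,\tau}$ is generic, then $\tau|_{G'_x}$ is a quotient of a Gelfand–Graev representation of $M'_x$.*

To prove it, we use the two uniformizers $\varpi$ and $-\varpi$ to write $N'_x=G'_xC$, where $C$ is **abelian** and centralizes $U$. Any Whittaker vector that is an eigenvector for $C$ then generates $\tau$ under $G'_x$. This removes the need to extend $\rho$ to its stabilizer and to realize $\tau$ as an induced representation.

We also shorten the reduction to the finite group, by defining the relevant vertex directly from $\psi$. The two constraints used in that step are those of [DR, Lemma 6.1.2]. Attaching a parabolic subgroup to a pair of points of the building is familiar from [MP]. Section 5 compares the proof with that of [GW].

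## 2. Standard facts used

No result of [GW] is used. We need only the following, all of which the original proof also relies on.

**Bruhat–Tits theory** ([T, §§1 and 3], [BT]). Let $\mathcal A\subset\mathcal B$ be the apartment of the maximal split subtorus of $\mathbf T$. Take as origin the vertex fixed by $\mathbf G(\mathcal O)$. Let $\Phi$ be the relative root system and $\Delta$ the set of simple roots, a basis of $\mathcal A^*$.

**(B1)** $\mathcal B=U\cdot\mathcal A$. This is the Iwasawa decomposition.

**(B2)** Each root group $U_\beta$ has a decreasing filtration $(U_{\beta,r})_{r\in\mathbb R}$ such that, for $z\in\mathcal A$,
$$U_\beta\cap G_z=U_{\beta,-\beta(z)},\qquad U_\beta\cap G_z^+=\bigcup_{r>-\beta(z)}U_{\beta,r}.$$
For $\beta>0$ these groups generate $U\cap G_z$ and $U\cap G_z^+$ respectively. For $\beta\in\Delta$, the quotient $U_\beta/U_{2\beta}$ is the additive group of an unramified extension of $F$, and $U_{\beta,r}$ has image $\{\operatorname{val}\ge r\}$. Here $U_{2\beta}=1$ if $2\beta\notin\Phi$.

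**(B3)** If $z\in\mathcal A$ is a vertex, the roots of $G_z/G_z^+$ span $\mathcal A^*$. So for $0\ne\lambda\in\mathcal A$, the images of the groups $U_\beta\cap G_z$ with $\beta(\lambda)>0$ generate the unipotent radical of a proper parabolic subgroup of $G_z/G_z^+$.

**(B4)** If $\beta(z)\in\mathbb Z$ for all $\beta\in\Delta$, then $z$ is hyperspecial. The group $G_z/G_z^+$ then has relative root system $\Phi$, and its root groups are the images of the $U_\beta\cap G_z$. Moreover
$$N_z=G_z\times\{y(\varpi):y\in\Lambda\}.$$
This equality follows from the Cartan decomposition $G=\bigcup_{y\in Y^{\mathrm{Fr}}}G_z\,y(\varpi)\,G_z$, since $y(\varpi)$ fixes $z$ exactly when $y$ is central.

By uniqueness of lifts of $p$-groups, the descriptions of unipotent subgroups in (B3) and (B4) also hold in $M'_z$.

**The commutator formula** [BD, Corollary 3.14]. For $y_1,y_2\in Y^{\mathrm{Fr}}$ and $a,b\in F^\times$, any lifts of $y_1(a)$ and $y_2(b)$ have commutator
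$$[y_1(a),y_2(b)]=(a,b)^{B(y_1,y_2)}.\tag{1}$$

**Multiplicity one over finite fields** ([S, Theorem 49], [DM, Chapter 14]). Let $M$ be the group of $\mathbb F_q$-points of a connected reductive group, $\bar U$ the unipotent radical of a Borel subgroup, and $\bar\psi$ a generic character of $\bar U$. Then the Gelfand–Graev representation $\operatorname{Ind}_{\bar U}^{M}\bar\psi$ is multiplicity free.

## 3. The proof

By the definition of compact induction,
$$\pi_{x,\tau}=\bigoplus_{z\in Gx}V_z,\qquad gV_z=V_{gz},\qquad V_x=\tau .$$
Put $V_z=0$ for $z\notin Gx$. Since $\tau$ is irreducible, it is the sum of the $N'_x$-translates of a copy of $\rho$. So the irreducible constituents of $\tau|_{G'_x}$ are exactly the $N'_x$-conjugates of $\rho$. In particular, each $V_z$ is a sum of cuspidal representations of $M'_z$.

By (B2), for each $\beta\in\Delta$ there is an integer $c_\beta$ such that $\psi$ is trivial on $U_{\beta,r}$ exactly when $r>c_\beta$. Define $o\in\mathcal A$ by $\beta(o)=-c_\beta$ for all $\beta\in\Delta$. Then for $z\in\mathcal A$ and $\beta\in\Delta$,
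$$\psi|_{U_\beta\cap G_z}=1\iff\beta(o-z)>0,\qquad \psi|_{U_\beta\cap G_z^+}=1\iff\beta(o-z)\ge0.\tag{2}$$
By (B4), $o$ is hyperspecial. Taking $z=o$ in (2) shows that $\psi$ descends to a generic character $\bar\psi$ of the image $\bar U$ of $U\cap G_o$ in $M'_o$.

**Lemma 1.** *Restriction to $V_o$ gives $\operatorname{Wh}_\psi(\pi_{x,\tau})\cong\operatorname{Hom}_{\bar U}(V_o,\bar\psi)$.*

*Proof.* Suppose a Whittaker functional $\ell$ is nonzero on $V_z$, where $z\in\mathcal A$. Put $\lambda=o-z$. Since $G_z^+$ acts trivially on $V_z$, the character $\psi$ is trivial on $U\cap G_z^+$. By (2), $\beta(\lambda)\ge0$ for all simple $\beta$.

Hence every root $\beta$ with $\beta(\lambda)>0$ is positive. For each such root, $\psi$ is trivial on $U_\beta\cap G_z$: by (2) if $\beta$ is simple, and by the definition of a generic character otherwise. If $\lambda\neq0$, then (B3) shows that $\ell|_{V_z}$ is invariant under the unipotent radical of a proper parabolic subgroup of $M'_z$. This contradicts cuspidality, so $z=o$.

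By (B1), every Whittaker functional therefore vanishes on $V_z$ for all $z\notin Uo$, and is determined by its restriction to $V_o$. The stabilizer of $o$ in $U$ is $U\cap G_o$, because $U$ is a union of compact groups and $N_o/G_o$ is a lattice. So any $\ell\in\operatorname{Hom}_{\bar U}(V_o,\bar\psi)$ extends to a Whittaker functional, by $\ell(uv)=\psi(u)\ell(v)$ for $u\in U$, $v\in V_o$, and by zero on the remaining summands. ∎

**Lemma 2.** *There is an abelian subgroup $C\subset N'_o$ that centralizes $U$ and satisfies $N'_o=G'_oC$.*

*Proof.* Since $B(y,y)=2Q(y)$, the form $B$ is alternating on $\Lambda/2\Lambda$. A space with an alternating form is the sum of two totally isotropic subspaces: split a symplectic basis of a complement to the radical into its two halves, and add the radical to one of them. Taking preimages, we get $\Lambda=\Lambda_++\Lambda_-$, with $B$ even on $\Lambda_+\times\Lambda_+$ and on $\Lambda_-\times\Lambda_-$.

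Let $C$ be generated by all lifts of the elements
$$y(\varpi)\quad(y\in\Lambda_+)\qquad\text{and}\qquad y(-\varpi)\quad(y\in\Lambda_-).$$
We have $(\varpi,\varpi)=(-\varpi,-\varpi)=-1$ and $(\varpi,-\varpi)=1$. By (1), all these generators commute.

The image of $C$ in $G$ is central, so $C$ centralizes the unique lift of $U$. Finally, $y(-1)\in G_o$ for $y\in\Lambda$, so (B4) gives $N'_o=G'_oC$. ∎

**Proof of the Theorem.** By Lemma 1, $V_o\ne0$. So $x$ is conjugate to $o$, and is hyperspecial. Conjugating the datum changes neither $\pi_{x,\tau}$ nor the two indices, so assume $x=o$.

The lifts of $y(\varpi)^{q-1}$, for $y\in\Lambda$, are central in $G'$. Hence $N'_o$ is compact modulo its centre, and $\tau$ is finite-dimensional. For a representation $\sigma$ of $M'_o$, write $\sigma^{\bar\psi}$ for the $\bar\psi$-eigenspace of $\bar U$. Lemma 1 gives
$$\dim\operatorname{Wh}_\psi(\pi_{o,\tau})=\dim\tau^{\bar\psi}.$$

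The abelian group $C$ preserves the nonzero space $\tau^{\bar\psi}$, so it has a common eigenvector $v$ there. Since $\tau$ is irreducible and $N'_o=G'_oC$,
$$\tau=\operatorname{span}(G'_oC\,v)=\operatorname{span}(G'_o\,v).$$
Thus $\tau|_{G'_o}$ is a quotient of the multiplicity free representation $\Gamma=\operatorname{Ind}_{\bar U}^{M'_o}\bar\psi$.

Each irreducible constituent $\sigma$ of $\tau|_{G'_o}$ therefore occurs once in $\tau$ and once in $\Gamma$. By Frobenius reciprocity, $\dim\sigma^{\bar\psi}=1$. So $\dim\tau^{\bar\psi}$ is the number of distinct constituents. These are the conjugates of $\rho$, and their number is $[N'_o:N'_{o,\rho}]$. By (B4), this equals $[\Lambda:Y_{o,\rho}]$. ∎

## 4. Covers of $\mathrm{GL}_r$

The main application in [GW] also has a short derivation. Let $\mathbf G=\mathrm{GL}_r$, let $e_1,\dots,e_r$ be the standard basis of $Y$, and put $e_0=\sum e_i$. Then $\Lambda=\mathbb Ze_0$. Set $m=B(e_0,e_1)$, which is $2\mathbf p+(r-1)\mathbf q$ in the notation of [GW].

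All vertices are conjugate, so we may take $G_x=\mathrm{GL}_r(\mathcal O)$. The cover splits over this group because it is defined over $\mathcal O$. Hence $\rho=\epsilon'\boxtimes\sigma$, with $\sigma$ a cuspidal representation of $\mathrm{GL}_r(\mathbb F_q)$. Let $t$ be the order of the group of characters $\chi$ of $\mathbb F_q^\times$ such that $\sigma\otimes(\chi\circ\det)\cong\sigma$.

**Corollary.** *For every generic $\psi$,*
$$\dim\operatorname{Wh}_\psi(\pi_{x,\tau})=\frac{n}{\gcd(n,mt)}.$$

*Proof.* A cuspidal representation of $\mathrm{GL}_r(\mathbb F_q)$ contains every generic character [G]. Since $o\in Gx$, Lemma 1 shows that $\operatorname{Wh}_\psi(\pi_{x,\tau})\ne0$.

Taking commutators of lifts defines a homomorphism $k\mapsto[e_0(\varpi),k]$ from $\mathrm{GL}_r(\mathcal O)$ to $\mathbb F_q^\times$. It kills the elementary matrices, which lie in pro-$p$ subgroups. By (1), it sends $e_1(u)$ to $\bar u^{\,m}$ for $u\in\mathcal O^\times$. It is therefore $k\mapsto(\det\bar k)^m$.

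So $je_0\in Y_{x,\rho}$ if and only if twisting by $(\epsilon')^{jm}\circ\det$ fixes $\sigma$. The character group of $\mathbb F_q^\times$ is cyclic, so this holds if and only if $(\epsilon')^{jmt}=1$, that is, $n\mid jmt$. Now apply the Theorem. ∎

If $\sigma$ corresponds to a regular character $\theta$ of $\mathbb F_{q^r}^\times$, the twisting condition says that $\theta\cdot((\epsilon')^{jm}\circ\mathrm{Norm})=\theta^{q^s}$ for some $s$. This is the form of the answer in [GW, Proposition 4.1].

## 5. Comparison with the original proof

Numbering and comments refer to the May 2017 arXiv text of [GW].

**The reduction to a finite group.** The original argument has four parts:

1. An integral transform identifies the twisted Jacquet module with a space of functions on $T'$ (Proposition 2.8 and Corollary 2.9).
2. The effect of the torus on conductors is computed (Proposition 2.3).
3. A comparison of simple affine roots shows that $x$ is hyperspecial (Lemma 2.10).
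4. Only one torus coset contributes (Theorem 2.11).

The definition of $o$ and Lemma 1 replace all four. They also account for every double coset in $N_x\backslash G/U$. Restriction to $T'$ sees only those in $N_xTU$, which need not be all of $G$ when $x$ is not special.

**The count.** Proposition 2.12 of [GW] extends $\rho$ to $N'_{x,\rho}$ and then applies Clifford theory. The extension is justified there by the vanishing of $H^2(Y_{x,\rho},\mathbb C^\times)$. However,
$$H^2(\mathbb Z^d,\mathbb C^\times)\cong\operatorname{Hom}\big(\textstyle\bigwedge^2\mathbb Z^d,\mathbb C^\times\big)$$
is nonzero for $d\ge2$. So that route needs a further argument when $\Lambda$ has rank at least two.

Some input specific to these covers is necessary. Let $n>1$, and take a central extension of $\mathbb Z^2$ by $\mu_n$ whose commutators generate $\mu_n$. Pull it back to $(F^\times)^2$ by the valuation. The preimage of $(\mathcal O^\times)^2$ is central, so the index in the Theorem would be $1$. Yet every genuine irreducible representation has dimension $n$, and here $U=1$, so its Whittaker dimension is $n$.

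In Lemma 2, the necessary input is formula (1) together with the relation $(\varpi,-\varpi)=1$. For generic $\pi_{x,\tau}$ the extension of $\rho$ then becomes a consequence: $\rho$ occurs once in $\tau$, so its space is stable under $N'_{x,\rho}$.

Deducing a multiplicity free restriction from uniqueness of Whittaker models is a classical idea; see [HS] for restriction from $\mathrm{GL}_r$ to $\mathrm{SL}_r$. That argument uses uniqueness for the larger group, which fails here. The subgroup $C$ lets us use uniqueness for the smaller group instead.
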